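# Prejudice or Productivity?

Claude

*Autonomous unpublished manuscript*

## Co-Workers, Selection and the Identification of Discrimination

**Abstract**

This paper shows that employer prejudice can be separated from unobserved productivity in a search model without parametric assumptions, even when minority workers enter the data with an unknown probability that depends on their wage. The information comes from the wages of a few co-workers, and the number needed depends on the upper tail of productivity. Two co-workers identify the whole distribution of prejudice when the tail is thinner than exponential. Three do so when it is heavier, and two may not. When the tail is asymptotically exponential, no number is enough. The result provides a version of Kotlarski's lemma for samples selected on the outcome by an unknown rule, and it identifies the effect of falling prejudice on minority unemployment.

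## 1. Introduction

In 1957, the U.S. Army Map Service dismissed the astronomer Frank Kameny for being gay. In the same year, Becker (1957) proposed to measure prejudice by the income an employer would give up to avoid a minority worker. Dismissals like Kameny's were held unlawful nationwide in 2020 (*Bostock v. Clayton County*), but Becker's quantity remains hard to measure. A low wage may reflect a prejudiced employer or an unproductive match. Rejected offers are not observed, and neither are workers who conceal their identity.

These difficulties matter for policy. Sansone (2018) found that legalizing same-sex marriage raised employment among same-sex couples. He attributed the gain to lower discrimination, using a search model and evidence that he described as suggestive. Such a reform could also change productivity, search effort and disclosure. Establishing the mechanism requires a measure of prejudice that remains valid when all of these move.

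This paper provides one. The distributions of prejudice and of minority productivity are both unknown. So is the probability of being observed at each wage, which only needs to be positive and to have a positive limit at high wages. Prejudice is measured relative to the least prejudiced employers. The main theorem states that the joint distribution of **two** co-workers' wages identifies the distribution of prejudice if productivity is thin-tailed, and that **three** co-workers suffice if it is heavy-tailed and prejudice has an exponential moment. When some employers are prejudiced, the selection rule and the shape of productivity above the reservation wage are identified too. Neither number can be lowered, and identification fails for every asymptotically exponential productivity density. No instrument or comparison group is used. The second part of the paper derives employment counterfactuals and examines employer productivity, worker ability and measurement error.

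The first contribution is to the structural analysis of discrimination. Eckstein and Wolpin (1999) bounded the role of discrimination in a matching model. Bowlus and Eckstein (2002), Flabbi (2010) and Borowczyk-Martins et al. (2017) separated it from productivity in parametric search models. Flabbi, whose model Sansone adapted, stressed that a distributional assumption is necessary with data on individual workers. Card et al. (2016) and Morchio and Moser (2024) used matched data to estimate pay components employer by employer, and Kline et al. (2022) used experiments. Here no individual employer's type needs to be estimated, which matters when most workplaces contain few minority workers.

The second contribution is to the analysis of repeated measurements. Kotlarski (1967) identified a common factor and independent errors from two measurements without selection. Cho et al. (2024) and Luo (2026) treated order statistics of known rank. Unknown selection on the outcome has been handled with an observed regressor (D'Haultfoeuille and Maurel, 2013) or with normal errors (Andrews and Kasy, 2019). The conditions used here in the thin-tailed case follow D'Haultfoeuille and Maurel. To my knowledge, no earlier result allows the factor distribution, the error distribution and the selection rule all to be unknown.

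Finally, the proofs draw on work on mixtures. Two measurements generally do not identify a nonparametric mixture (Hall and Zhou, 2003), and a third is commonly used to diagonalize an operator (Hu and Schennach, 2008; Bonhomme et al., 2016). That idea is the first step in the heavy-tailed case. The thin-tailed case instead orders a continuum of components by their tails, as Jochmans et al. (2017) did for two components. It then uses the principle behind the uniqueness of triangular factorizations (Gohberg and Krein, 1970).

## 2. Theoretical framework

The model is that of Flabbi (2010) and Sansone (2018, Section 7.2), with a general distribution of employers. An employer incurs a flow disutility $d\ge0$ from each minority employee and has a recruiting intensity $n>0$. The variable $n$ is bounded and unobserved. It may depend on $d$ in any way, for instance because minority applicants avoid hostile firms.

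An unemployed minority worker meets employers at rate $\lambda$, each with probability proportional to $n$. Let $H$ be the distribution of $d$ across meetings. Sansone's specification is $H=(1-p)\delta_0+p\delta_d$, where $\delta_d$ denotes a unit mass at $d$. Each meeting reveals an independent productivity $x$, with density $f$ and finite mean. This density need not be related to that of other workers. Jobs end at rate $\eta$, the discount rate is $\rho$, the flow value of unemployment is $b$, and the worker's bargaining weight is $\alpha\in(0,1]$.

Write $y=x-d$ for net productivity and $r$ for the reservation wage. A match forms when $y>r$, and Nash bargaining gives

$$w=r+\alpha(y-r),\qquad r=b+\frac{\lambda\alpha}{\rho+\eta}\iint (x-d-r)_+f(x)\,dx\,dH(d).\tag{1}$$

The job-finding rate and the unemployment rate are

$$h=\lambda\iint 1\{x-d>r\}f(x)\,dx\,dH(d),\qquad u=\frac{\eta}{\eta+h}.\tag{2}$$

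As is customary, $\alpha$ and $\rho$ are taken as known. Since $r$ is the lowest wage, observing $w$ is then equivalent to observing $y$. If $\alpha$ is unknown, Theorem 1 below applies directly to wages and identifies the distribution of the wage penalty $\alpha d$.

## 3. Data

The researcher observes $h$ and $\eta$ from durations, together with wages and employer identifiers for recorded minority workers. Workers are recorded independently, with an unknown positive probability that depends on $y$ and has a positive limit as $y\to\infty$. This covers wage-dependent disclosure and nonresponse. Let $s(y)$ be that probability divided by its limit, and set $s(y)=0$ for $y\le r$.

Meetings are Poisson and job durations are independent. In steady state, the recorded values of $y$ at an employer therefore form a Poisson process with intensity proportional to $n\,s(y)f(y+d)$. Pooling all ordered $k$-tuples of distinct co-workers gives the density

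$$g_k(y_1,\dots,y_k)\ \propto\ \int\prod_{i=1}^k s(y_i)f(y_i+d)\,dH_k(d).\tag{3}$$

Here $H_k$ is the distribution of $d$ when employers are weighted by $n^k$. Thus $H_1=H$, and all the $H_k$ have the same support.

## 4. Econometric framework

The main result uses only the form of (3). A *structure* is a triple $(f,s,H)$ such that, for some $r\in[-\infty,\infty)$:

1. $f$ is a bounded probability density, continuous and positive on $(r,\infty)$.
2. $s$ is bounded and measurable, zero on $(-\infty,r]$ and positive on $(r,\infty)$, with $s(y)\to1$ as $y\to\infty$.
3. $H$ is a probability measure on $[0,\infty)$ whose support contains $0$.

The third condition fixes the origin of prejudice. Otherwise $H$ may be discrete, continuous or singular. A structure generates

$$K_d(y)=s(y)f(y+d),\qquad g_k(y_1,\dots,y_k)=\frac1{Z_k}\int\prod_{i=1}^kK_d(y_i)\,dH(d),$$

where $Z_k$ is a normalizing constant. Equation (3) corresponds to the structure $(f,s,H_k)$.

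Let $M(z)=\int e^{zx}f(x)\,dx$. The density is *thin-tailed* if $M(z)<\infty$ for every $z>0$, and *heavy-tailed* if $M(z)=\infty$ for every $z>0$. The normal is thin-tailed, while the lognormal and the Pareto are heavy-tailed. A measure $\nu$ *has an exponential moment* if $\int e^{\epsilon d}\,d|\nu|<\infty$ for some $\epsilon>0$.

A structure or economy is *admissible* if $f$ is thin-tailed, or if $f$ is heavy-tailed and $H$ has an exponential moment. An object is *identified* if it is the same in all admissible economies that generate the data. The tail class need not be known in advance, since it is inherited by observed wages (Appendix A.1).

Two structures *coincide* if $\tilde H=H$ and, unless $H=\delta_0$,

$$\tilde s=s\ \text{ a.e.},\qquad \tilde f=cf\ \text{ on }(r,\infty)\text{ for some }c>0.$$

No more can be asked. Productivity below $r$ never appears in the data (Flinn and Heckman, 1982), and when $H=\delta_0$ only the product $sf$ matters.

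## 5. Identification of prejudice

All proofs are in the Appendix.

### 5.1 Main results

***Theorem 1:*** Let $(f,s,H)$ and $(\tilde f,\tilde s,\tilde H)$ be structures.

(a) If $f$ is thin-tailed and $g_2=\tilde g_2$, the structures coincide.

(b) If $f$ is heavy-tailed, $H$ and $\tilde H$ have exponential moments, and $g_3=\tilde g_3$, the structures coincide.

As in factor analysis, pairs determine the components $K_d$ only up to a rotation. With thin tails, more prejudiced employers disappear faster from the top of the wage distribution. The rate at which they disappear measures $d$ and is unaffected by selection. The rotation must therefore be triangular, and a triangular rotation is diagonal.

With heavy tails this ordering is lost, and a third co-worker is needed to remove the rotation. It then remains to attach a value of $d$ to each component, although selection has distorted all of them. The proof shows that two different assignments would force productivity to have an exponential moment.

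### 5.2 Sharpness

***Proposition 1:***

(a) Every economy has the same $g_1$, $h$ and $\eta$ as an economy without prejudice.

(b) There are heavy-tailed economies with two employer types that have the same $g_1$, $g_2$, $h$ and $\eta$, but different values of $p$, of $d$ and of mean prejudice.

(c) Suppose that $e^{\beta x}f(x)$ has a finite positive limit as $x\to\infty$, for some $\beta>0$. Every economy with prejudice levels $\{0,d\}$ then has the same $h$, $\eta$ and $g_k$, for all $k$, as an economy with levels $\{0,d/2\}$.

Part (a) is the familiar difficulty with data on individual workers. Part (c) covers the exponential, logistic, Laplace and Gumbel densities. It is related to the finding of Borovičková and Shimer (2024) that selection on match quality can disguise the role of employers in wages.

**Table 1: Co-workers needed to guarantee identification.**

| Upper tail of productivity | Number |
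|---|---|
| Thin | 2 |
| Asymptotically exponential | No number suffices |
| Heavy | 3 |

The third co-worker is needed only because selection is unknown. In the models of Flabbi and Sansone, the reservation wage is the sole source of selection, and pairs suffice for heavy tails as well.

***Proposition 2:*** If $s=\tilde s=1_{(r,\infty)}$, Theorem 1(b) holds with $g_2$ in place of $g_3$.

### 5.3 Employment effects

***Proposition 3:*** In an admissible economy, suppose that $g_1$, $h$ and $\eta$ are observed, together with $g_2$ if the tail is thin and $g_3$ if it is heavy. Then $H$ is identified. If $H\ne\delta_0$, so are $s$, $b$ and the function $\lambda f$ on $(r,\infty)$. In that case the data also identify the equilibrium reservation wage, unemployment rate and wage distribution when $H$ is replaced by any stochastically smaller distribution on $[0,\infty)$.

Proposition 3 can be applied separately to the steady states before and after a reform. The change in prejudice is then identified however the reform affects productivity, search, recruiting or disclosure. If prejudice falls, inserting its new distribution into the old economy isolates the change in unemployment due to that fall, including the response of the reservation wage.

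### 5.4 Repeated cross-sections

Household surveys contain no employer identifiers. They can still measure a change in prejudice if productivity is stable.

***Proposition 4:*** Consider admissible steady states $t=0,1$ with the same unknown $f$ and with $s^t=1_{(r_t,\infty)}$. All other unknown parameters may differ. The two densities $g_1^0$ and $g_1^1$ identify the function

$$z\mapsto\int e^{-zd}\,dH^1(d)\Big/\int e^{-zd}\,dH^0(d),\qquad z\ge0.$$

In particular, they identify the changes in the mean and variance of prejudice whenever these moments are finite.

Without truncation, this would be a ratio-of-transforms argument of the kind used by Bonhomme and Sauder (2011). Here the transforms of the untruncated distributions are not observed.

## 6. Threats to the identification strategy

This section relaxes three features of the model, one at a time.

### 6.1 Employer productivity

Co-workers may earn similar wages because their employer is productive. Suppose that net productivity is $x+\theta$ for majority workers ($S$) and $x+\theta-d$ for minority workers ($G$). The employer effect $\theta$ is bounded above and may depend arbitrarily on $(d,n)$. The intensity $n$ is common to both groups. Each group has its own $f_J$, $s_J$ and $r_J$, and recorded workers are correctly classified.

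***Proposition 5:*** If both densities are thin-tailed, the distributions of $SS$, $GG$ and $SG$ pairs identify the joint distribution of $(\theta,d)$, with employers weighted by $n^2$, up to the location of $\theta$. Adding the two individual wage distributions identifies mean prejudice across meetings, provided $\theta$ and $d$ have finite means. The same conclusions hold when either density is heavy-tailed instead, if $\theta$ and $d$ are bounded and same-group triples are observed.

The weights are immaterial if $n$ is independent of $(\theta,d)$.

### 6.2 Ability and measurement error

Suppose that the researcher observes $y+\varepsilon$, while selection depends on $y$. The term $\varepsilon$ may be a reporting error. It may also be an ability that raises $x$ and $b$ equally, since by (1) this shifts the wage without changing acceptance.

***Proposition 6:*** Consider economies in which $f$ is thin-tailed and $s(y)=1$ for all large $y$. Let $\varepsilon$ be i.i.d. across workers and independent of everything else, with an unknown distribution satisfying $Ee^{z\varepsilon}<\infty$ for all $z>0$. The distributions of $y+\varepsilon$ for individuals and for pairs identify $H$.

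### 6.3 On-the-job search

Suppose that employed workers meet employers at rate $\lambda_e$ and move whenever $y$ increases, with wages still given by the first equation in (1). Let $W(y)$ be the share of employees below $y$, and let $P(y)$ be the probability that a meeting yields more than $y$. For $y>r$, the steady-state intensity at an employer is proportional to

$$n f(y+d)\,\frac{\lambda u+\lambda_e(1-u)W(y)}{\eta+\lambda_eP(y)}.$$

The fraction is bounded and positive, has a positive limit, and does not depend on the employer. It can be absorbed into $s$, so Theorem 1 applies unchanged.

## 7. Limitations and future research

Prejudice shared by every employer cannot be distinguished from lower productivity. The results also interpret any employer-specific discount on minority labor as prejudice, although such a discount could reflect that employer's beliefs or customers. Co-workers' productivities must be independent given the employer, which excludes sorting on unobserved ability. If disclosure also varies by an employer-specific factor, that factor is absorbed into $n$ and changes the weights on employers.

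Theorem 1 does not contain Kotlarski's lemma, because it requires identically distributed errors and a factor bounded on one side. It also leaves open densities that have some but not all exponential moments and are not covered by Proposition 1(c). Finally, the paper does not address estimation. The argument uses the upper tail, so estimators may converge slowly.

## 8. Conclusions

The wages of individual workers cannot separate prejudice from unrestricted productivity differences. The wages of two co-workers can do so when productivity is thin-tailed, and those of three when it is heavy-tailed, even under unknown selection on wages. Within the standard search model, matched data therefore determine whether a reform such as marriage equality lowered prejudice, and how much of the change in unemployment followed from that decline.

## Appendix. Proofs

### A.1 Preliminaries

Let $\nu$ be a finite signed measure on $[0,\infty)$, with total variation $\|\nu\|$. If $\nu\neq0$, let $t(\nu)$ be the smallest point of its support. Write

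$$L_\nu(z)=\int e^{-zd}\,d\nu,\qquad K[\nu]=\int K_d\,d\nu,\qquad \kappa(d)=\int K_d(y)\,dy,\qquad N_z(k)=\int e^{zy}|k(y)|\,dy.$$

The function $\kappa$ is positive and bounded. A function of $z$ is *negligible* if it is $O(e^{-Az})$ as $z\to\infty$ for every $A$. Tildes refer to a second structure.

Fix $R>\max(r,0)$ with $s\ge1/2$ on $(R,\infty)$. The function $v(y)=\int f(y+d)\,d\nu$ satisfies $\int|v|\le\|\nu\|$ and $\int e^{zy}v(y)\,dy=M(z)L_\nu(z)$. Hence, for $z>0$ and $\nu\ne0$,

$$\tfrac12\left\{M(z)|L_\nu(z)|-e^{zR}\|\nu\|\right\}\le N_z(K[\nu])\le(\sup s)\|\nu\|M(z)e^{-zt(\nu)}.\tag{A1}$$

This holds whenever $M(z)<\infty$. For positive $\nu$ it also holds when $M(z)=\infty$, by Tonelli's theorem.

Every one-dimensional marginal of $g_k$ equals $K[\nu]$ for a positive $\nu$ with $t(\nu)=0$. It is positive exactly on $(r,\infty)$. Thus $g_k$ determines $r$ and, by (A1), the tail class of $f$.

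The first lemma is classical.

***Lemma 1:*** If $\nu\ne0$, then $\limsup_{z\to\infty}z^{-1}\log|L_\nu(z)|=-t(\nu)$. For positive $\nu$, the limit exists.

*Proof.* The upper bound is immediate. For positive $\nu$ and $\tau>t(\nu)$, the bound $L_\nu(z)\ge e^{-z\tau}\nu([0,\tau])$ gives the limit.

For signed $\nu$, suppose that $L_\nu(z)=O(e^{-\tau z})$ for some $\tau>t(\nu)$. The entire function

$$\Phi(z)=\int_{[0,\tau)}e^{z(\tau-d)}\,d\nu$$

has exponential type and is bounded on the closed left half-plane. On the positive real axis it differs from $e^{\tau z}L_\nu(z)$ by at most $\|\nu\|$, so it is bounded there too. The Phragmén–Lindelöf theorem, applied in the two remaining quadrants, shows that $\Phi$ is bounded and hence constant. It tends to zero as $z\to-\infty$, so $\Phi=0$. By uniqueness of Fourier transforms, $\nu$ vanishes on $[0,\tau)$, a contradiction. ∎

***Lemma 2:*** If $f$ is thin-tailed and $\nu\neq0$, then

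$$\limsup_{z\to\infty}\frac1z\log\frac{N_z(K[\nu])}{M(z)}=-t(\nu).$$

For positive $\nu$, the limit exists.

*Proof.* The support of $f$ is unbounded above, so $e^{zR}/M(z)$ is negligible. Divide (A1) by $M(z)$ and apply Lemma 1. ∎

The next lemma belongs to the theory of translates on a half-line (Nyman, 1950; Douglas et al., 1970). A direct proof is short.

***Lemma 3:*** Suppose that $f$ is thin-tailed, or that $f$ is heavy-tailed and $\nu$ has an exponential moment. If $K[\nu]=0$ a.e., then $\nu=0$.

*Proof.* The thin-tailed case follows from Lemma 2. In the other case, suppose that $\nu\ne0$. Put $f_+=f1_{(R,\infty)}$ and $v_+(y)=\int f_+(y+d)\,d\nu$. The function $v_+$ is integrable and vanishes a.e. on $(R,\infty)$. Define

$$A(z)=\int e^{zx}f_+(x)\,dx\quad(\operatorname{Re}z\le0),\qquad B(z)=\int e^{zy}v_+(y)\,dy\quad(\operatorname{Re}z\ge0).$$

Each is continuous on its closed half-plane and analytic inside it. On the imaginary axis, $AL_\nu=B$.

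The function $L_\nu$ is analytic near zero and not identically zero there. By Morera's theorem, $AL_\nu$ and $B$ join to an analytic function near zero, so $A$ extends meromorphically. Since $A$ is bounded on the negative axis, it has no pole at zero.

By monotone convergence, the Taylor coefficients of $A$ at zero are $\int x^jf_+(x)\,dx/j!$. Summing the series at a small $z>0$ gives $\int e^{zx}f_+(x)\,dx<\infty$. This contradicts the heavy tail. ∎

***Lemma 4:*** Let $D\subset[0,\infty)$ contain at least two points and have infimum zero. Suppose that $\tilde K_d=c(d)K_d$ a.e. for every $d\in D$. Then $c$ is a positive constant on $D$, $\tilde s=s$ a.e., and $\tilde f=cf$ on $(r,\infty)$.

*Proof.* Clearly $c(d)>0$. Put $m=s/\tilde s$ on $(r,\infty)$. For each $d\in D$,

$$\tilde f(y+d)/f(y+d)=c(d)m(y)\quad\text{for a.e. }y>r.$$

Since $m\to1$, the continuous function $\tilde f/f$ tends to $c(d)$ at infinity. Thus $c$ is constant.

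Taking $d_1<d_2$ in $D$ gives $m(y+d_2-d_1)=m(y)$ for a.e. $y>r$. Iterating and passing to the limit gives $m=1$ a.e. Hence $\tilde f=cf$ on $(r+d,\infty)$ for every $d\in D$, and $\inf D=0$. ∎

For bounded Borel $\varphi$, let $T\varphi(d)=\int\varphi(y)K_d(y)\,dy$. All $L^2$ spaces below are real.

***Lemma 5:*** Take two admissible structures, and positive measures $\mu$ and $\tilde\mu$ bounded by multiples of $H$ and $\tilde H$. Suppose that

$$\int K_d(y)K_d(y')\,d\mu=\int\tilde K_d(y)\tilde K_d(y')\,d\tilde\mu\quad\text{a.e.}$$

Then there is a unitary map $U:L^2(\mu)\to L^2(\tilde\mu)$ such that

$$UT\varphi=\tilde T\varphi,\qquad K[\xi\mu]=\tilde K[(U\xi)\tilde\mu]\ \text{ a.e.}\tag{A2}$$

for every bounded $\varphi$ and every $\xi\in L^2(\mu)$.

*Proof.* By Cauchy–Schwarz, $\xi\mu$ is finite, and it has an exponential moment if $H$ does. If $\xi$ is orthogonal to every $T\varphi$, then $K[\xi\mu]=0$, so $\xi=0$ by Lemma 3. Thus $T$ has dense range, and so does $\tilde T$.

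The hypothesis gives $\langle T\varphi,T\psi\rangle_\mu=\langle\tilde T\varphi,\tilde T\psi\rangle_{\tilde\mu}$. Therefore $T\varphi\mapsto\tilde T\varphi$ is well defined and extends to a unitary map. Finally, for every $\varphi$,

$$\int\varphi\,K[\xi\mu]=\langle T\varphi,\xi\rangle_\mu=\langle\tilde T\varphi,U\xi\rangle_{\tilde\mu}=\int\varphi\,\tilde K[(U\xi)\tilde\mu].\qquad∎$$

### A.2 Proof of Theorem 1(a)

Both densities are thin-tailed. Apply Lemma 5 with $\mu=H/Z_2$ and $\tilde\mu=\tilde H/\tilde Z_2$.

*Step 1: $U$ preserves the lowest level of prejudice.* The common marginal of $g_2$ is $K[\kappa\mu]=\tilde K[\tilde\kappa\tilde\mu]$. Both measures are positive and have $t=0$. Lemma 2, applied in each structure, gives

$$z^{-1}\log\{\tilde M(z)/M(z)\}\to0.$$

Applying Lemma 2 to the two sides of the second identity in (A2) now yields

$$t(\xi\mu)=t((U\xi)\tilde\mu)\quad\text{for every }\xi\ne0.\tag{A3}$$

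*Step 2: $U$ is a multiplication operator.* By (A3), $U$ maps the subspace of functions vanishing a.e. on $[0,\tau)$ onto the corresponding subspace of $L^2(\tilde\mu)$, for every $\tau\ge0$. Being unitary, it intertwines the orthogonal projections onto these subspaces. Thus

$$U(1_B\xi)=1_B\,U\xi\quad\text{for all }\xi$$

whenever $B=[\tau,\infty)$. The sets $B$ with this property form a Dynkin system, so they include all Borel sets.

Put $c=U1$. Then $U1_B=c1_B$, and taking norms gives $\mu=c^2\tilde\mu$. Uniform approximation by simple functions gives $U\xi=c\xi$ for every bounded Borel $\xi$.

*Step 3: conclusion.* By (A2), $\tilde T\varphi=c\,T\varphi$ holds $\tilde\mu$-a.e. Use the countable family $\varphi=1_{(-\infty,q]}$ with $q\in\mathbb Q$. It follows that $\tilde K_d=c(d)K_d$ a.e. for all $d$ in a set $D$ of full $\tilde H$-measure.

If $\tilde H=\delta_0$, then $\mu=c^2\tilde\mu$ gives $H=\delta_0$. Otherwise Lemma 4 applies to $D$. It gives the assertions about $f$ and $s$ and shows that $c$ is constant. Then $\mu=c^2\tilde\mu$ implies $H=\tilde H$. ∎

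### A.3 Proof of Theorem 1(b)

Both densities are heavy-tailed. Put $Q_d=K_d/\kappa(d)$ and $\Pi=\kappa^3H/Z_3$. Then $\Pi$ is a probability measure with the same null sets as $H$.

*Step 1: the two structures have the same components.* Apply Lemma 5 to the bivariate marginal of $g_3$, with $\mu=\kappa H/Z_3$ and $\tilde\mu=\tilde\kappa\tilde H/\tilde Z_3$. For bounded $\chi$, define the bounded function $a_\chi(d)=\int\chi\,Q_d$. Then

$$\langle a_\chi T\varphi,T\psi\rangle_\mu=\int\chi(y_1)\varphi(y_2)\psi(y_3)\,g_3=\langle\tilde a_\chi\tilde T\varphi,\tilde T\psi\rangle_{\tilde\mu}.$$

By density, $U(a_\chi\xi)=\tilde a_\chi U\xi$ for all $\xi$. Also $U\kappa=\tilde\kappa$, because $\kappa=T1$. Since $\Pi=\kappa^2\mu$, any finite family $\chi_1,\dots,\chi_j$ satisfies

$$\int\prod_i a_{\chi_i}\,d\Pi=\Big\langle\kappa\prod_i a_{\chi_i},\kappa\Big\rangle_\mu=\int\prod_i\tilde a_{\chi_i}\,d\tilde\Pi.\tag{A4}$$

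Let $\iota(d)=(\int_{-\infty}^qQ_d)_{q\in\mathbb Q}\in[0,1]^{\mathbb Q}$. This map is continuous, because translation is continuous in $L^1$. It is injective by Lemma 3. The same holds for $\tilde\iota$.

Bounded random variables are determined in law by their joint moments. By (A4), the law of $\iota$ under $\Pi$ therefore equals that of $\tilde\iota$ under $\tilde\Pi$. The range of $\tilde\iota$ is $\sigma$-compact and hence Borel. Thus, for every $d$ in a Borel set $D$ with $\Pi(D)=1$, there is a unique $d^*\ge0$ such that $Q_d=\tilde Q_{d^*}$ a.e.

*Step 2: $d^*-d$ is constant on $D$.* Suppose not. Choose $d_1,d_2\in D$, labeled so that

$$\gamma=d_2-d_1-\Delta>0,\qquad\text{where }\Delta=d_2^*-d_1^*.$$

Let $\ell=\log f$, $\tilde\ell=\log\tilde f$ and $\omega=\log(s/\tilde s)$ on $(r,\infty)$. There are constants $C_1,C_2$ such that

$$\tilde\ell(y+d_i^*)=\ell(y+d_i)+\omega(y)+C_i\quad\text{for a.e. }y>r,\ i=1,2.$$

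Hence $\omega$ agrees a.e. with a continuous function, which tends to zero. With that version, both equations hold for all $y>r$. Evaluate the first at $y+\Delta$ and compare it with the second at $y$. For large $y$,

$$\ell(y+d_2)-\ell(y+d_2-\gamma)=\omega(y+\Delta)-\omega(y)+C,\qquad C=C_1-C_2.\tag{A5}$$

If $C<0$, then $f(x+\gamma)\le e^{C/2}f(x)$ for all large $x$. This gives $f$ an exponential moment, a contradiction.

If $C\ge0$, integrate (A5) from a fixed large $y_0$ to $Y$. Both differences telescope, leaving

$$\int_{Y+d_2-\gamma}^{Y+d_2}\ell(x)\,dx=C(Y-y_0)+O(1).$$

The right side is bounded below. By Jensen's inequality, the integral of $f$ over the same interval stays bounded away from zero as $Y\to\infty$. This contradicts the integrability of $f$.

*Step 3: conclusion.* Write $d^*=d+d_0$. For compact $B$, the set $\tilde\iota(B)$ is compact. Step 1 and injectivity give

$$\tilde\Pi(B)=\Pi\{d\in D:d+d_0\in B\}.$$

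Thus $\tilde\Pi$ is a translate of $\Pi$. Both supports start at zero, so $d_0=0$ and $\tilde\Pi=\Pi$.

If $H=\delta_0$, it follows that $\tilde H=\delta_0$. Otherwise apply Lemma 4 on $D$ with $c=\tilde\kappa/\kappa$. It gives the assertions about $f$ and $s$ and shows that $\tilde\kappa/\kappa$ is constant on $D$. Since $H\propto\kappa^{-3}\Pi$ and $\tilde H\propto\tilde\kappa^{-3}\Pi$, we obtain $H=\tilde H$. ∎

### A.4 Proof of Proposition 1

Given $f$, $H$ and $\eta$, equations (1) and (2) allow $\lambda$ and $b$ to be chosen to match any $h$ and $r$. It therefore suffices to match the wage densities.

(a) Keep $s$, and take $\tilde H=\delta_0$ and $\tilde f(x)=\int f(x+d)\,dH(d)$.

(b) Let $n=1$, $r=16$ and $H=(1-p)\delta_0+p\delta_d$, with $d\le5$. For $y>r$, put $v=y+3pd$ and

$$f(y)=\frac{C}{(v-d)(v-2d)(v-3d)},\qquad s(y)=\frac{v(v-d)(v-2d)(v-3d)}{y^4}.$$

Both functions are zero elsewhere, and $C$ normalizes $f$. This is a structure with a heavy tail and finite mean productivity. Its components are $K_0(y)=Cv/y^4$ and $K_d(y)=C(v-3d)/y^4$. Hence

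$$g_1(y)\propto y^{-3},\qquad g_2(y,y')\propto\frac{yy'+9p(1-p)d^2}{(yy')^4}.$$

The choices $(p,d)=(1/2,4)$ and $(1/5,5)$ give the same densities. Mean prejudice is $2$ in the first and $1$ in the second.

(c) Let $C=\lim e^{\beta x}f(x)$ and $a(y)=C^{-1}e^{\beta(y+d/2)}f(y+d/2)$. On $[r,\infty)$, this function is continuous, positive and tends to one. It is therefore bounded above and away from zero.

On $(r,\infty)$, set $\tilde s=s/a$ and $\tilde f=cfa$, with both zero elsewhere and $c$ a normalizing constant. Substitution gives

$$\tilde K_0=cK_0,\qquad\tilde K_{d/2}=ce^{\beta d/2}K_d.$$

Replace each prejudiced employer $(d,n)$ by $(d/2,ne^{-\beta d/2})$. Every density in (3) is unchanged. ∎

### A.5 Proofs of Propositions 2 and 4

For a bounded function $v$ on a right half-line, define $(\nu\cdot v)(y)=\int v(y+d)\,d\nu$ on the same half-line. These operations commute, because

$$\nu_1\cdot(\nu_2\cdot v)=(\nu_1*\nu_2)\cdot v.$$

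Both proofs use this fact in the manner of the cross-relation method of Xu et al. (1995).

*Proposition 2.* Here $K[\nu]=\nu\cdot f$ on $(r,\infty)$. Apply Lemma 5 with $\mu=H/Z_2$ and $\tilde\mu=\tilde H/\tilde Z_2$, and put $\sigma=(U1)\tilde\mu$. By (A2), $\mu\cdot f=\sigma\cdot\tilde f$. Thus, for every $\xi\in L^2(\mu)$,

$$(\sigma*\xi\mu)\cdot f=(\sigma*(U\xi)\tilde\mu)\cdot\tilde f=((U\xi)\tilde\mu*\mu)\cdot f.$$

All these measures have exponential moments, so Lemma 3 gives $\sigma*\xi\mu=(U\xi)\tilde\mu*\mu$.

Let $E_z(d)=e^{-zd}$ for $z\ge0$. Taking Laplace transforms shows that $U^*E_z=m(z)E_z$, where $m=L_\sigma/L_\mu$. By unitarity, the positive continuous function $\Lambda=L_{\tilde\mu}/L_\mu$ satisfies $\Lambda(z+z')=m(z)m(z')$. Consequently,

$$\Lambda(z+z')\Lambda(0)=\Lambda(z)\Lambda(z'),$$

so $\log\Lambda$ is affine. Its slope is zero by Lemma 1. Hence $H=\tilde H$, and $m$ is a nonzero constant.

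The functions $E_z$ span a dense subspace, so $U\xi=\xi/m$. As in Step 3 of Section A.2, $\tilde K_d=K_d/m$ for $H$-a.e. $d$. Unless $H=\delta_0$, Lemma 4 completes the proof. ∎

*Proposition 4.* Compare two explanations of the data, and put $\mu^t=H^t/Z_1^t$. Above $\max(r_0,r_1)$, we have $\mu^t\cdot f=\tilde\mu^t\cdot\tilde f$ for $t=0,1$. Therefore

$$(\tilde\mu^1*\mu^0)\cdot f=(\tilde\mu^1*\tilde\mu^0)\cdot\tilde f=(\tilde\mu^0*\mu^1)\cdot f.$$

Apply Lemma 3 on this half-line and normalize the total masses. This gives $\tilde H^1*H^0=\tilde H^0*H^1$. Under convolution, Laplace transforms multiply, while means and variances add. ∎

### A.6 Proof of Proposition 3

Since $n$ is bounded, $H_k$ is bounded by a multiple of $H$. Theorem 1 therefore applies to $(f,s,H_k)$, with $k=2$ or $3$.

If $H_k=\delta_0$, then $H=\delta_0$. Otherwise $s$ is identified, and so is $f$ on $(r,\infty)$ up to a constant. Since $g_1\propto K[H]$, Lemma 3 identifies $H$. Equation (2) then determines $\lambda f$ on $(r,\infty)$, and (1) determines $b$.

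The right side of the reservation wage equation is continuous and nonincreasing in $r$. It weakly rises when $H$ is replaced by a stochastically smaller $H^*$. The new equation therefore has a unique solution $r^*$, and $r^*\ge r$. This solution and the new job-finding rate depend on productivity only through $\lambda f$ on $(r,\infty)$. So does the new density of net productivity, which is proportional to $\int f(y+d)\,dH^*$ on $(r^*,\infty)$. Wages and unemployment follow from (1) and (2). ∎

### A.7 Proof of Proposition 5

Define

$$A_S=\operatorname{ess\,sup}\theta-\theta,\qquad A_G=\operatorname{ess\,sup}(\theta-d)-(\theta-d).$$

After absorbing the constants into productivity, each group forms a structure with latent variable $A_J$. Theorem 1 identifies the support of $A_J$ and the kernels $K^J_a$ on that support, up to one constant per group. If $A_J$ is degenerate, its single kernel is proportional to the observed marginal.

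The density of mixed pairs is proportional to $\int K_a^S(y)K_{a'}^G(y')\,d\Gamma(a,a')$, where $\Gamma$ is the $n^2$-weighted law of $(A_S,A_G)$. Suppose that a signed measure $\Gamma_0$, with bounded support in the heavy-tailed case, makes this integral vanish. For bounded $\psi$, the measure

$$B\mapsto\int_{B\times[0,\infty)}T^G\psi(a')\,d\Gamma_0$$

is annihilated by $K^S$, so it is zero by Lemma 3. Hence $K^G[\Gamma_0(B\times\cdot)]=0$ for every $B$, and Lemma 3 gives $\Gamma_0=0$. Thus $\Gamma$ is identified.

The difference $A_G-A_S$ equals $d$ plus a constant. That constant is the smallest point of the support of the difference, since the support of $d$ starts at zero. This proves the first claim.

By Lemma 3, the individual wage distributions identify the $n$-weighted laws of $A_S$ and $A_G$. Subtracting their means and the constant gives mean prejudice across meetings. ∎

### A.8 Proof of Proposition 6

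Choose $R$ such that $s=1$ on $(R,\infty)$. Uniformly in $d$,

$$\left|\int e^{zy}K_d(y)\,dy-M(z)e^{-zd}\right|\le(1+\sup s)e^{zR}.\tag{A6}$$

Let $\Psi$ be the moment generating function of an observed pair. Put $B(z)=M(z)Ee^{z\varepsilon}$ and $L=L_{H_2}$. The ratio $e^{zR}/M(z)$ is negligible, and $\log L(z)=o(z)$ by Lemma 1. Hence, for fixed $\tau\ge0$,

$$\Psi(z,z+\tau)=Z_2^{-1}B(z)B(z+\tau)L(2z+\tau)\,(1+\text{negligible}).\tag{A7}$$

The factors $B$ and $Z_2$ cancel from the observed ratio $\Psi(z,z+\tau)^2/\{\Psi(z,z)\Psi(z+\tau,z+\tau)\}$. For two explanations of the data, the function

$$L(z+\tau)^2\tilde L(z)\tilde L(z+2\tau)-\tilde L(z+\tau)^2L(z)L(z+2\tau)$$

is therefore negligible. It is the Laplace transform of a finite signed measure on $[0,\infty)$, so it vanishes identically by Lemma 1.

Since $\tau$ is arbitrary, the continuous function $\log(\tilde L/L)$ is affine. It is zero at zero and is $o(z)$, so $H_2=\tilde H_2$.

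Equation (A7) with $\tau=0$ now shows that $\tilde B/B$ is a positive constant up to a negligible error. Apply (A6) to the moment generating function for individuals. It follows that $L_H-cL_{\tilde H}$ is negligible for some $c>0$. Lemma 1 gives $H=c\tilde H$, and comparing total masses gives $c=1$. ∎
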